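\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Conclusion}[Theorem]{Conclusion}
\newtheorem{MainLemma}[Theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\newtheorem{Explanation}[Theorem]{Explanation}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cV}{\mathscr V}
\newcommand{\cB}{\mathscr B}
\newcommand{\cP}{\mathscr P}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\lh}{\ell g}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\cf}{cf}

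\begin{document}

\title{On counting $\kappa$-resplendent models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a complete first order theory and $\kappa$ a regular uncountable
cardinal. Shelah proved the following dichotomy. If $\kappa\geq\kappa(T)$, all
$\kappa$-resplendent models of $T$ are saturated. If $\kappa<\kappa(T)$, there
are $2^\lambda$ of them, up to isomorphism, in each cardinality
$\lambda=\lambda^\kappa\geq 2^{|T|}$.

We give a short proof. The models come from one Henkin construction, which
needs only Ramsey's theorem for pairs and Robinson's consistency theorem. A
direct diagonalization, the same for regular and singular $\lambda$, makes
$2^\lambda$ of them non-isomorphic.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We reprove the main theorem of Shelah \cite{Sh:363}, stated in \ref{thm}
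below. Its substance is the construction of many $\kappa$-resplendent models
when $\kappa<\kappa(T)$. For this part the reader needs Definition
\ref{kappaT} and the two textbook results recalled in \ref{tools}. Forking
occurs only in the proof of the converse, \ref{stable}.

For resplendent models see Barwise and Schlipf \cite{BaSc76}, for their number
see Baldwin \cite{Ba90}, and for the relations among resplendence, saturation
and stability see also Poizat \cite{Po00}. Kaplan and Shelah \cite{KpSh:993}
apply the theorem as a test for stability. The only proof of the full theorem
known to us is the original one. It starts from tree indiscernibles and builds
an inverse system of approximations, whose functions have infinitely many
places. This gives more than $\lambda$ models. To reach $2^\lambda$, the
construction is repeated with a stronger form of indiscernibility, and a
general non-structure theorem is quoted, which in turn rests on a general
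black box (see \cite[\S2]{Sh:309}).

The present proof differs in two ways.
\begin{enumerate}
\item[(A)] The indiscernibles and approximations are replaced by one property
of first order theories, \emph{robustness} (Definition \ref{robust}). It is
preserved by each step of a Henkin construction. One such step supplies
directly the locality of types that is needed for $2^\lambda$ models.
\item[(B)] No non-structure theorem is quoted. The counting is done in full in
\S3, without stationary sets and without cases according to $\lambda$.
\end{enumerate}

Several ideas are borrowed. From \cite{Sh:363} come the plan of attaching
models to subtrees so that the types $p_\eta$ detect the branches, the use of
Robinson's theorem, and the idea of varying only finitely many coordinates at a
time. The proof of \ref{stable} is also the argument given there, written out.
Ramsey's theorem is used as by Ehrenfeucht and Mostowski \cite{EhMo56}. For
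other Henkin constructions with indexed witnesses see Baldwin and Laskowski
\cite{BaLa19}. Letting a branch record the values of an isomorphism is Shelah's
simple black box \cite[\S1]{Sh:309}. Deciding the branches by recursion, with
the help of locality, is the strategy of \cite[\S2]{Sh:309}. Sums over subsets
of a family of $\lambda$ trees are used in \cite[\S1]{Sh:331}. Claim
\ref{ulam} adapts Ulam's matrix argument \cite{Ul30}.

\begin{Notation}
The vocabulary of $T$ is $\tau_T$, and $|T|=|\tau_T|+\aleph_0$. All symbols
have finitely many places. We write $[X]^2$ and $[X]^{\leq\kappa}$ for the
families of subsets of $X$ of size $2$ and of size at most $\kappa$.
\end{Notation}

\begin{Definition}\label{kappaT}
For regular $\kappa$, the statement $\kappa<\kappa(T)$ means that there are
formulas $\varphi_i(x,\bar y_i)$, $i<\kappa$, with the following property. For
each cardinal $\mu$, some model of $T$ contains elements $c^*_s$
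($s\in{}^\kappa\mu$) and tuples $\bar a^*_s$ ($s\in{}^{i+1}\mu$, $i<\kappa$)
such that
\[
\models\varphi_i[c^*_s,\bar a^*_{(s\rest i)\conc\langle n\rangle}]
\iff n=s(i)\qquad(s\in{}^\kappa\mu,\ i<\kappa,\ n<\mu).
\]
(One may let $x$ be a finite tuple. This makes no difference in \S2 and \S3.)
\end{Definition}

\section{Resplendent models}

\begin{Convention}
Throughout, $T$ is a complete first order theory with infinite models. (For
the theory of a finite structure, all four clauses below are false.)
\end{Convention}

\begin{Theorem}[{Shelah \cite[1.2]{Sh:363}}]\label{thm}
Let $\kappa$ be regular and uncountable. Then these conditions are equivalent:
\begin{enumerate}
\item[(i)] $\kappa<\kappa(T)$;
\item[(ii)] some $\kappa$-resplendent model of $T$ is not saturated;
\item[(iii)] whenever $\lambda=\lambda^\kappa\geq2^{|T|}$, the
$\kappa$-resplendent models of $T$ of cardinality $\lambda$ fall into more than
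$\lambda$ isomorphism classes;
\item[(iv)] for each such $\lambda$, they fall into $2^\lambda$ isomorphism
classes.
\end{enumerate}
\end{Theorem}

\begin{proof}
Conclusion \ref{many} gives (i)$\Rightarrow$(iv), and (iv)$\Rightarrow$(iii) is
clear. For (iii)$\Rightarrow$(ii), take $\lambda=2^{|T|+\kappa}$ and use the
uniqueness of the saturated model in a given cardinality. Conclusion
\ref{stable} gives (ii)$\Rightarrow$(i).
\end{proof}

\begin{Definition}\label{resp}
A model $M$ of $T$ is \emph{$\kappa$-resplendent} when the following holds.
Let $\bar c\in{}^{\kappa>}M$, and let $\Gamma(\bar z)$ be a set of formulas
with fewer than $\kappa$ symbols outside $\tau_T$. If $\Gamma(\bar z)$ is
consistent with the complete type of $\bar c$ in $M$, then some expansion of
$M$ satisfies $\Gamma(\bar c)$.
\end{Definition}

By compactness this agrees with the definition in \cite{Sh:363}, where
$\Gamma(\bar c)$ is the complete theory of an expansion of an elementary
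extension of $(M,\bar c)$.

The next fact is the classical link between Definition \ref{kappaT} and the
definition of $\kappa(T)$ by forking.

\begin{Fact}[{\cite[III \S3, VII \S3]{Sh:c}}]\label{local}
Let $\kappa\geq\kappa(T)$ be regular. Then $T$ is stable, and for every finite
tuple $\bar a$ and set $C$ there is $C_0\subseteq C$ with $|C_0|<\kappa$ such
that $\tp(\bar a/C)$ does not fork over $C_0$.
\end{Fact}

We also use that in a stable theory independence is symmetric and transitive,
and strong types are stationary \cite[III]{Sh:c}.

\begin{Conclusion}\label{stable}
If $\kappa\geq\kappa(T)$ is regular and uncountable, then every
$\kappa$-resplendent model $M$ of $T$ is saturated.
\end{Conclusion}

\begin{proof}
Applying \ref{resp} with one new constant shows that $M$ is
$\kappa$-saturated. So let $A\subseteq M$ with $\kappa\leq|A|<\|M\|$, and let
$c\notin M$ be an element of the monster model. We realize $\tp(c/A)$ in $M$.

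Choose $B\subseteq M$ with $|B|<\kappa$ such that $c$ is independent from $M$
over $B$. As $\kappa>\aleph_0$, we can choose $c_n\in M$ for $n\leq\omega$
realizing $\tp(c/B\cup\{c_m:m<n\})$. Then $c_\omega$ realizes $\stp(c/B)$.
Indeed, if $\sim$ is a $B$-definable equivalence relation with finitely many
classes, then $c_m\sim c_n$ for some $m<n<\omega$. Hence $c_m\sim c$, and hence
$c_m\sim c_\omega$.

Consider the theory with parameters $B\cup\{c_\omega\}$ and new symbols $P,G$
which says:
\begin{itemize}
\item $c_\omega\in P$, and $G$ maps the universe injectively into $P$;
\item any $n$ distinct members of $P$ have the type over $B$ of $n$ independent
realizations of $\stp(c/B)$, for each $n<\omega$.
\end{itemize}
It holds in an expansion of an elementary extension of $M$. To see this, take
for $P$ a Morley sequence of $\stp(c/B)$ of length $\|M\|+|T|$ starting with
$c_\omega$, inside an extension of that cardinality. By resplendence, $M$
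itself contains such a set $P$, and $|P|=\|M\|$. This set is independent and
indiscernible over $B$, so all its members realize
$\stp(c_\omega/B)=\stp(c/B)$.

Apply \ref{local} to each finite tuple from $A$. We get $P_0\subseteq P$ with
$|P_0|\leq|A|$ such that $A$ is independent from $P$ over $B\cup P_0$. Any
$d\in P\setminus P_0$ is independent from $P_0$ over $B$, hence from $A$ over
$B$. By stationarity, $d$ realizes $\tp(c/A)$.
\end{proof}

For the other direction we index models by parts of a forest, which consists
of $\lambda$ disjoint copies of the tree ${}^{\kappa\geq}\lambda$.

\begin{Definition}
1) Let $\cV=\lambda\times{}^{\kappa>}\lambda$ be the set of \emph{nodes} and
$\cB=\lambda\times{}^{\kappa}\lambda$ the set of \emph{branches}. For
$t=(\alpha,\nu)\in\cV\cup\cB$ put $\rt(t)=\alpha$, $\lh(t)=\lh(\nu)$,
$t(i)=\nu(i)$ and $t\rest i=(\alpha,\nu\rest i)$. Let
\[
[t]=\{t\rest i: i\leq\lh(t),\ i<\kappa\}\subseteq\cV .
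\]

2) A \emph{subforest} is a set $I\subseteq\cV\cup\cB$ such that
$[t]\subseteq I$ for all $t\in I$. It is \emph{closed} if it contains every
branch $\eta$ with $[\eta]\subseteq I$.
\end{Definition}

\begin{MainLemma}\label{main}
Let $\kappa<\kappa(T)$ be regular and $\lambda=\lambda^\kappa\geq2^{|T|}$.
There are a model $M$ of $T$ of cardinality $\lambda$, formulas $\psi_i$
$(i<\kappa)$, finite tuples $\bar d_t$ $(t\in\cV)$ from $M$, and models
$M_I\prec M$ for all subforests $I$, increasing with $I$, such that:
\begin{enumerate}
\item[(a)] $M_I$ is $\kappa$-resplendent, has cardinality $\lambda$, and
contains $\bar d_t$ for $t\in I\cap\cV$;
\item[(b)] for $\eta\in\cB$, the type
$p_\eta=\{\psi_i(x,\bar d_{\eta\rest i}):i<\kappa\}$ is realized in $M_I$ if
and only if $\eta\in I$;
\item[(c)] each finite tuple from $M_I$ lies in $M_K$ for some subforest
$K\subseteq I$ with $|K|\leq\kappa$;
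\item[(d)] if $J$ is a closed subforest and $q(x)$ is a set of at most $\kappa$
formulas with parameters in $M_J$, then $q$ is realized in $M_I$ if and only if
it is realized in $M_{I\cap J}$.
\end{enumerate}
\end{MainLemma}

Here ``realized in $M_I$'' means satisfied in $M$ by an element of $M_I$. The
parameters need not belong to $M_I$.

\begin{Explanation}
To omit $p_\eta$ we want the two halves of $\bar d_t$ to behave like two
members of an indiscernible sequence, over every element that does not depend
on the node $t$. Resplendence requires new relations attached to infinite
tuples. If the whole sequence lay in the model, such a tuple could involve
infinitely many of its members, and Ramsey's theorem would not apply.

We therefore name only two members at each node. The others appear only in a
consistency test, which compares the copies of our theory obtained by choosing
other pairs. A symbol may depend on infinitely many nodes, but at each node it
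depends on just one pair. This is all that Ramsey's theorem needs.
\end{Explanation}

\section{Proof of the Main Lemma}

\begin{Hypothesis}\label{hyp}
From now on $\kappa$ is regular, the formulas $\varphi_i(x,\bar y_i)$ witness
$\kappa<\kappa(T)$, and $\lambda=\lambda^\kappa\geq2^{|T|}$. Thus
$|\cV|=|\cB|=\lambda$ and $2^{|T|+\kappa}\leq\lambda$. Put
\[
\psi_i(x,\bar y_i,\bar y'_i)=\varphi_i(x,\bar y_i)\wedge
\neg\varphi_i(x,\bar y'_i).
\]
\end{Hypothesis}

\begin{Fact}\label{tools}
1) {\rm(Product Ramsey theorem, \cite[\S5.1]{GRS90}.)} Let $Y$ be finite and
$n<\omega$. For every $2$-colouring of $\prod_{t\in Y}[\omega]^2$ there are
$n$-element sets $H_t\subseteq\omega$ such that the colouring is constant on
$\prod_{t\in Y}[H_t]^2$.

2) {\rm(Robinson's consistency theorem, \cite[\S2.2]{CK90}.)} Let the
vocabulary of $N$ include $\tau_T$ and be disjoint from $\tau'$. Let
$\Gamma(\bar z)$ be a set of $(\tau_T\cup\tau')$-formulas consistent with the
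complete $\tau_T$-type of a sequence $\bar m$ from $N$. Then some elementary
extension of $N$ has an expansion satisfying $\Gamma(\bar m)$.
\end{Fact}

\begin{Definition}
1) In the vocabularies $\sigma$ below, each symbol $R$ comes with a set
$\supp(R)\subseteq\cV$, its \emph{support}. The support of a term, of a
formula, or of a family of these is the union of the supports of the symbols
occurring in it.

2) Every $\sigma$ will include the vocabulary $\sigma_0$, which consists of:
\begin{itemize}
\item the symbols of $\tau_T$ and constants $k_\gamma$ ($\gamma<\lambda$), all
with empty support;
\item for each node $t$, two tuples $\bar a_t,\bar b_t$ of constants with
support $[t]$, each of the same length as $\bar y_{\lh(t)}$;
\item for each branch $\eta$, a constant $c_\eta$ with support $[\eta]$.
\end{itemize}

3) Let
\[
\Sigma_0=T\cup\{k_\beta\neq k_\gamma:\beta<\gamma<\lambda\}\cup
\{\psi_i(c_\eta,\bar a_{\eta\rest i},\bar b_{\eta\rest i}):
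\eta\in\cB,\ i<\kappa\}.
\]
\end{Definition}

\begin{Definition}\label{robust}
1) Let $E$ be the set of functions $e:\cV\to[\omega]^2$ such that
$e(t)=\{0,1\}$ for all but finitely many $t$.

2) For $R\in\sigma$ and $e\in E$, let $R^e$ be a symbol of the same kind and
arity as $R$. Formally it is the pair $(R,e\rest\supp(R))$, identified with $R$
when $\supp(R)=\varnothing$. If $\theta$ is a term, a formula or a family of
these, $\theta^e$ is obtained by replacing each $R$ by $R^e$. So $\theta^e$
depends only on $e\rest\supp(\theta)$.

3) Let $\Lambda$ be the set of equations $\bar b_t^{\,e}=\bar a_t^{\,e'}$, where
$t\in\cV$, the functions $e,e'\in E$ agree outside $\{t\}$, and
$\max e(t)=\min e'(t)$.

4) A set $\Sigma$ of $\sigma$-sentences is \emph{robust} when
\[
\Sigma^*=\Lambda\cup\bigcup_{e\in E}\Sigma^e
\]
is consistent.
\end{Definition}

A robust theory is consistent, since $\Sigma^e$ is a renaming of $\Sigma$. By
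compactness, the union of an increasing chain of robust theories is robust.

\begin{Claim}\label{start}
1) $\Sigma_0$ is robust.

2) If $\Sigma$ is robust, $c$ is a closed term, $t$ is a node of length $i$,
and $\psi_i(c,\bar a_t,\bar b_t)\in\Sigma$, then $t\in\supp(c)$.
\end{Claim}

\begin{proof}
1) Take a model of cardinality at least $\lambda$ as in \ref{kappaT}, with
$\mu=\omega$. Interpret the $k_\gamma$ by distinct elements. For
$t\in\cV\cup\cB$ and $e\in E$ let
$s(t,e)=\langle\min e(t\rest i):i<\lh(t)\rangle$, and put
\[
c_\eta^e=c^*_{s(\eta,e)},\qquad
\bar a_t^{\,e}=\bar a^*_{s(t,e)\conc\langle\min e(t)\rangle},\qquad
\bar b_t^{\,e}=\bar a^*_{s(t,e)\conc\langle\max e(t)\rangle}.
\]
Each value depends only on the restriction of $e$ to the support of the symbol,
so this is well defined. Each $\Sigma_0^e$ holds by \ref{kappaT}. The equations
of $\Lambda$ hold because $s(t,e)$ does not depend on $e(t)$.

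2) Let $e$ be constantly $\{0,1\}$, and let $e'$ differ from $e$ only in that
$e'(t)=\{1,2\}$. Then $\Sigma^*$ implies
\[
\neg\varphi_i(c^e,\bar b_t^{\,e}),\qquad
\varphi_i(c^{e'},\bar a_t^{\,e'}),\qquad
\bar b_t^{\,e}=\bar a_t^{\,e'}.
\]
If $t\notin\supp(c)$, then $c^e$ and $c^{e'}$ are the same term, and $\Sigma^*$
is inconsistent.
\end{proof}

\begin{Claim}\label{complete}
Every robust $\Sigma$ extends to a robust theory in the same vocabulary which
is complete, that is, contains each sentence or its negation.
\end{Claim}

\begin{proof}
By Zorn's lemma it suffices to show that, for each sentence $\theta$, one of
$\Sigma\cup\{\theta\}$ and $\Sigma\cup\{\neg\theta\}$ is robust. Suppose not.
By compactness there is a finite $E_0\subseteq E$ such that
\begin{enumerate}
\item[$(*)$] in no model of $\Sigma^*$ do the sentences $\theta^e$, $e\in E_0$,
all have the same truth value.
\end{enumerate}
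Choose a finite $Y\subseteq\cV$ and $n<\omega$ such that each $e\in E_0$ is
constantly $\{0,1\}$ outside $Y$ and takes its values in $[n]^2$.

Let $N\models\Sigma^*$ interpret all the symbols $R^e$. Identify
$\prod_{t\in Y}[\omega]^2$ with the set of $e\in E$ that are constantly
$\{0,1\}$ outside $Y$, and colour each such $e$ by the truth value of $\theta^e$
in $N$. Let $H_t$ ($t\in Y$) be given by \ref{tools}(1). For $t\in Y$ let
$h_t:\omega\to\omega$ be strictly increasing and map $\{0,\dots,n-1\}$ onto
$H_t$. For $t\notin Y$ let $h_t$ be the identity. For $e\in E$ define $he\in E$
by letting $(he)(t)$ be the image of $e(t)$ under $h_t$.

Let $N'$ have the universe of $N$, and interpret $R^e$ as $N$ interprets
$R^{he}$. This is well defined, since $e\rest\supp(R)$ determines
$he\rest\supp(R)$. The substitution $R^e\mapsto R^{he}$ sends $\Sigma^e$ to
$\Sigma^{he}$. It sends $\Lambda$ into $\Lambda$, because each $h_t$ is
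increasing. So $N'\models\Sigma^*$. For $e\in E_0$, the truth value of
$\theta^e$ in $N'$ is the colour of $he\in\prod_{t\in Y}[H_t]^2$, which does
not depend on $e$. This contradicts $(*)$.
\end{proof}

The next claim gives the two steps of the construction. The first will yield
resplendence, and the second will yield \ref{main}(d).

\begin{Claim}\label{steps}
Let $\Sigma$ be a robust set of $\sigma$-sentences.

1) Let $\bar c$ be a sequence of closed $\sigma$-terms, and $p(\bar z)$ a
complete $\tau_T$-type with $p(\bar c)\subseteq\Sigma$. Let $\tau'$ be disjoint
from $\sigma$, and let $\Gamma(\bar z)$ be a set of
$(\tau_T\cup\tau')$-formulas consistent with $p$. Give each symbol of $\tau'$
the support $\supp(\bar c)$. Then $\Sigma\cup\Gamma(\bar c)$ is robust.

2) Let $q(x)$ be a set of $\sigma$-formulas, and $c$ a closed $\sigma$-term
with $q(c)\subseteq\Sigma$. Let $c'$ be a new constant with support
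$\supp(c)\cap\supp(q)$. Then $\Sigma\cup q(c')$ is robust.
\end{Claim}

\begin{proof}
Let $N$ be a model of $\Sigma^*$ in the vocabulary
$\{R^e:R\in\sigma,\ e\in E\}$.

1) Put $Z=\supp(\bar c)$. The theory $\Gamma(\bar c)^e$ depends only on
$e\rest Z$, and different restrictions $e\rest Z$ give disjoint copies of
$\tau'$. Each $\bar c^{\,e}$ realizes $p$ in $N$. So, given finitely many
different restrictions $e\rest Z$, we can apply \ref{tools}(2) to them one after
another. This gives a model of $\Sigma^*$ and of the corresponding theories
$\Gamma(\bar c)^e$. Now use compactness.

2) Put $Z=\supp(q)$. For $e\in E$, let $e_Z\in E$ agree with $e$ on $Z$ and be
constantly $\{0,1\}$ outside $Z$. Interpret $(c')^e$ as the value of $c^{e_Z}$
in $N$. This value depends only on $e\rest(\supp(c)\cap Z)$, as required. It
satisfies $q^{e_Z}$, and $q^{e_Z}=q^e$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
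We build an increasing continuous chain of robust theories $\Sigma_\xi$, for
$\xi\leq\kappa^+$, in vocabularies $\sigma_\xi$ of cardinality $\lambda$. It
starts with $\Sigma_0$. Given $\Sigma_\xi$, first extend it by \ref{complete}
to a complete robust $\sigma_\xi$-theory $\Sigma'_\xi$. Then obtain
$\Sigma_{\xi+1}$ by applying \ref{steps} to the following pairs, one at a time,
with fresh symbols each time and with unions at limits:
\begin{itemize}
\item all $(\bar c,\Gamma)$ as in \ref{steps}(1) for $\Sigma'_\xi$ such that
$\lh(\bar c)<\kappa$ and $|\tau'|\leq|T|+\kappa$, up to renaming of $\tau'$;
\item all $(q,c)$ as in \ref{steps}(2) for $\Sigma'_\xi$ such that
$|q|\leq\kappa$.
\end{itemize}
There are at most $\lambda^\kappa\cdot2^{|T|+\kappa}=\lambda$ pairs, so
$|\sigma_{\xi+1}|=\lambda$.

The final theory $\Sigma=\Sigma_{\kappa^+}$ is complete and robust. Any
$\kappa$ of its symbols lie in one $\sigma_\xi$ with $\xi<\kappa^+$. Hence every
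pair of either kind for $\Sigma$ has been treated.

Fix $N\models\Sigma$, and let $\bar d_t$ be the value of
$\bar a_t\conc\bar b_t$ in $N$. For a subforest $I$, call $Z\subseteq\cV$
\emph{$I$-small} if
\[
Z\subseteq\bigcup_{t\in W}[t]\quad\text{for some }W\subseteq I
\text{ with }|W|<\kappa .
\]
As $\kappa$ is regular, a union of fewer than $\kappa$ such sets is $I$-small.
An \emph{$I$-term} is a closed term with $I$-small support. Let $M_I$ be the
substructure of $N\rest\tau_T$ formed by the values of the $I$-terms, and let
$M=M_{\cV\cup\cB}$. Clearly $M_I$ increases with $I$.

\smallskip
\emph{Clause} (a). The model $M_I$ contains $\bar d_t$ for $t\in I\cap\cV$. It
has cardinality $\lambda$, because it contains every $k_\gamma$ and there are
only $\lambda$ terms.

Let $\bar c$ be a sequence of fewer than $\kappa$ $I$-terms. Let
$\Gamma(\bar z)$ have fewer than $\kappa$ symbols outside $\tau_T$, and be
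consistent with the $\tau_T$-type of $\bar c$ in $N$. Add Skolem axioms to
$\Gamma$, so that it has Skolem functions for its whole vocabulary
$\tau_T\cup\tau'$, where now $|\tau'|\leq|T|+\kappa$. By the construction,
after renaming $\tau'$ we have $\Gamma(\bar c)\subseteq\Sigma$, and every symbol
of $\tau'$ has the $I$-small support $\supp(\bar c)$. So $M_I$ is closed under
the functions of $\tau_T\cup\tau'$. It is therefore the universe of an
elementary substructure of $N\rest(\tau_T\cup\tau')$, and this substructure
satisfies $\Gamma(\bar c)$.

Starting with empty $\bar c$ and $\Gamma$, this gives $M_I\prec N\rest\tau_T$
for every $I$. Hence $M_I\prec M$, and $\tau_T$-types in $M_I$ and in $N$
agree. The general case now says that $M_I$ is $\kappa$-resplendent.

\smallskip
\emph{Clause} (b). If $\eta\in I$, then $c_\eta$ is an $I$-term and realizes
$p_\eta$. Conversely, suppose an $I$-term $c$ realizes $p_\eta$. Since $\Sigma$
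is complete, \ref{start}(2) gives $[\eta]\subseteq\supp(c)$, so $[\eta]$ is
$I$-small. But $|[\eta]\cap[t]|<\kappa$ for every $t\neq\eta$, and $\kappa$ is
regular. Hence $\eta\in I$.

\smallskip
\emph{Clause} (c). Represent the tuple by $I$-terms, and let $W$ witness that
their joint support is $I$-small. Take $K=W\cup\bigcup_{t\in W}[t]$.

\smallskip
\emph{Clause} (d). One direction holds because $M_{I\cap J}\subseteq M_I$. For
the other, write the parameters of $q$ as $J$-terms, so that
$\supp(q)\subseteq J$. Let an $I$-term $c$ realize $q$, and let $W$ witness that
$\supp(c)$ is $I$-small. By the construction, $q$ is realized by a constant
$c'$ with
\[
\supp(c')=\supp(c)\cap\supp(q)\subseteq\bigcup_{t\in W}([t]\cap J).
\]
Let $t\in W$. If $[t]\subseteq J$, then $t\in I\cap J$, because $J$ is closed.
Otherwise $[t]\cap J$ is a proper initial segment of $[t]$, so it consists of
fewer than $\kappa$ nodes of $I\cap J$. In both cases $[t]\cap J$ is
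$(I\cap J)$-small. Thus $c'$ is an $(I\cap J)$-term.
\end{proof}

\section{Counting}

We keep Hypothesis \ref{hyp} and fix the objects given by \ref{main}. We shall
choose a set of branches by recursion on a rank. The rank of a chosen branch
will determine its root, so chosen branches in different trees will never have
the same rank.

Let $\cP=[\lambda]^{\leq\kappa}$, and fix a well-ordering $<^*$ of
${}^\kappa\lambda$. For $u\in\cP$, let $r(u)$ be the $<^*$-first member of
${}^\kappa\lambda$ whose range includes $u$. Then
\[
u\subseteq v\quad\Longrightarrow\quad r(u)\leq^*r(v).
\]

\begin{Claim}\label{ulam}
There are $j<\kappa$ and $S\subseteq\lambda$ with $|S|=\lambda$ such that every
$\alpha\in S$ satisfies:
\begin{enumerate}
\item[$(*)_{\alpha,j}$] for each $F:{}^{\kappa>}\cP\to\cP$ there is
$\bar v=\langle v_i:i<\kappa\rangle\in{}^\kappa\cP$ such that
$F(\bar v\rest i)\subseteq v_i$ for all $i<\kappa$, and
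$r(\bigcup_{i<\kappa}v_i)(j)=\alpha$.
\end{enumerate}
\end{Claim}

\begin{proof}
Since $\lambda^\kappa=\lambda$, we have $\cf(\lambda)>\kappa$. So it suffices
to find, for each $\alpha<\lambda$, some $j<\kappa$ satisfying
$(*)_{\alpha,j}$. Suppose that for every $j<\kappa$ some $F_j$ is a
counterexample to $(*)_{\alpha,j}$. Define by recursion
\[
v_i=\{\alpha\}\cup\bigcup_{j<\kappa}F_j(\bar v\rest i)\in\cP .
\]
The range of $r(\bigcup_i v_i)$ contains $\alpha$, so
$r(\bigcup_i v_i)(j)=\alpha$ for some $j$. Then $\bar v$ contradicts the choice
of $F_j$.
\end{proof}

\begin{Definition}\label{X}
Fix $j$ and $S$ as in \ref{ulam}.

1) Let $\langle(\bar m_\gamma,u_\gamma):\gamma<\lambda\rangle$ list
${}^{\omega>}M\times\cP$ without repetitions. For $t\in\cV\cup\cB$ let
$u(t)=\bigcup_{i<\lh(t)}u_{t(i)}\in\cP$. For $\eta\in\cB$ let
\[
r_\eta=r(u(\eta)),\qquad q_\eta=\{\psi_i(x,\bar m_{\eta(i)}):i<\kappa\},
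\]
leaving out those $i$ for which $\bar m_{\eta(i)}$ has the wrong length.

2) Define $X\subseteq\cB$ by recursion on $r_\eta$ as follows. Let
\[
I(\eta)=\cV\cup\{\rho\in X:r_\rho<^*r_\eta\}.
\]
Put $\eta$ in $X$ if and only if $r_\eta(j)=\rt(\eta)$ and $q_\eta$ is not
realized in $M_{I(\eta)}$.

3) For $A\subseteq S$, let $I_A$ be the subforest
$\{t\in\cV\cup X:\rt(t)\in A\}$.
\end{Definition}

\begin{Conclusion}\label{many}
The models $M_{I_A}$, for $A\subseteq S$, are pairwise non-isomorphic. Hence,
up to isomorphism, $T$ has exactly $2^\lambda$ $\kappa$-resplendent models of
cardinality $\lambda$.
\end{Conclusion}

\begin{proof}
The second statement follows from the first by \ref{main}(a), since
$|T|\leq\lambda$. For the first, suppose that $A,B\subseteq S$, that
$\alpha\in A\setminus B$, and that $f:M_{I_A}\to M_{I_B}$ is an isomorphism.

We begin by finding a branch that records $f$. For
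$\bar v\in{}^{\kappa\geq}\cP$, define $t=t_{\bar v}$, with root $\alpha$ and
length $\lh(\bar v)$, by the recursion
\[
(\bar m_{t(i)},u_{t(i)})=(f(\bar d_{t\rest i}),v_i)\qquad(i<\lh(\bar v)).
\]
This makes sense because every node with root $\alpha$ is in $I_A$. Note that
$t_{\bar v\rest i}=t_{\bar v}\rest i$ and $u(t_{\bar v})=\bigcup_i v_i$. When
$\lh(\bar v)<\kappa$, use \ref{main}(c) to choose a subforest
$K_{\bar v}\subseteq I_B$ of size at most $\kappa$ such that
$f(\bar d_{t_{\bar v}})$ lies in $M_{K_{\bar v}}$. Put
\[
F(\bar v)=\bigcup\{u(t):t\in K_{\bar v}\}\in\cP .
\]
Let $\bar v\in{}^\kappa\cP$ be given by $(*)_{\alpha,j}$ for this $F$, and let
$\eta=t_{\bar v}$. Then $q_\eta=f(p_\eta)$ and $r_\eta(j)=\alpha=\rt(\eta)$.

Next we show that
\begin{enumerate}
\item[$(\otimes)$] $q_\eta$ is realized in $M_{I_B}$ if and only if it is
realized in $M_{I(\eta)}$.
\end{enumerate}
Let
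\[
J=\{t\in\cV\cup\cB:\rt(t)\in B\text{ and }u(t)\subseteq u(\eta)\}.
\]
This is a subforest. It is closed, since
$u(\rho)=\bigcup_{i<\kappa}u(\rho\rest i)$ for every branch $\rho$. For each
$i<\kappa$ we have $F(\bar v\rest i)\subseteq v_i\subseteq u(\eta)$, so
$K_{\bar v\rest i}\subseteq J$. Hence the parameters of $q_\eta$ lie in $M_J$.

Let $\rho\in X\cap J$. Then $r_\rho\leq^*r_\eta$, because
$u(\rho)\subseteq u(\eta)$. Also $r_\rho(j)=\rt(\rho)\in B$, whereas
$r_\eta(j)=\alpha\notin B$. So $r_\rho<^*r_\eta$. It follows that
\[
I(\eta)\cap J=(\cV\cup X)\cap J=I_B\cap J,
\]
and \ref{main}(d) gives $(\otimes)$.

Finally, use in turn \ref{main}(b), the isomorphism $f$, $(\otimes)$ and
\ref{X}(2):
\begin{align*}
\eta\in X&\iff p_\eta\text{ is realized in }M_{I_A}\\
&\iff q_\eta\text{ is realized in }M_{I_B}\\
&\iff q_\eta\text{ is realized in }M_{I(\eta)}\iff\eta\notin X.
\end{align*}
This is a contradiction.
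\end{proof}

\begin{Remark}
Sections 2 and 3 do not use $\kappa>\aleph_0$. Also, the proof of
\ref{main}(a) shows that the models $M_I$ satisfy \ref{resp} even when $\Gamma$
has $|T|+\kappa$ new symbols, still with fewer than $\kappa$ parameters.
\end{Remark}

\end{document}
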